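# Criteria for Type II Weyl Points in Static Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schemes for creating type II Weyl points with ultracold atoms rely on Raman coupling or periodic driving. A static, spin independent optical potential is simpler to make, but there has been no rule for predicting the type of its nodes. In this paper, we derive two such rules for the two lowest bands of the full Schrödinger equation. First, at any lattice depth, a mirror plane normal to the stacking direction of identical layers forces every Weyl point to be type II. Second, for a generic shallow lattice we find all the Weyl points in closed form. There are 0, 4, 8 or 12 of them, and a node is type II when the circumcentre of four plane wave momenta lies outside an ellipsoid inscribed in their tetrahedron. As applications, we obtain type II points in a cubic lattice of arbitrary depth, and in a lattice of only four beams, the fewest possible, whose tilt is tuned through the type I to type II transition by polarisation alone.

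---

*Introduction-* Weyl fermions were introduced in 1929 as solutions of a relativistic wave equation [1]. They are now studied as quasi-particles of crystals, in which two bands touch at isolated Weyl points (WPs) joined by Fermi arc surface states [2]. Since a crystal has no Lorentz symmetry, the cone at a WP may lean so far that both branches move in the same direction. Such 'type II' WPs [3,4] sit where particle and hole pockets meet, and their Landau levels differ sharply from those of type I cones [5]. They have been observed in waveguide arrays [6], and predicted for sound in stacked chains [7] and for phonons in zincblende crystals [8].

Optical lattices allow the cone to be reshaped during an experiment. Dubček *et al.* proposed type I WPs based on laser assisted tunnelling [9]. Shastri, Yang and Zhang made these type II by giving the two sublattices unequal tunnelling amplitudes $J_z\pm\delta J_z$ [10]. Xu and Duan reached both types with spin orbit coupling [11], and Lang *et al.* obtained WPs by shaking [12]. A Raman lattice with one pair of WPs has since been built [13], and a driven version with unpaired WPs has been proposed [14]. On the mathematical side, threefold degeneracies are known for scalar potentials [15,16]. Very recently, Lyman and Weinstein proved that twofold WPs exist in a continuum model, using a small magnetic vector potential [17].

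These works construct particular families of models. They do not tell us which potentials have WPs, or what decides their type. Here we give a symmetry criterion for type II WPs that holds at every depth, and a complete solution for generic shallow lattices. Each leads to a scheme that needs no Raman lasers, spin or driving. No tight-binding approximation is made.

*Model-* Consider $H=-\nabla^2+U(\mathbf r)$, with $U$ real, smooth, periodic and of zero mean. At quasi-momentum $\mathbf k$ it acts on plane waves $\mathbf p\in\mathbf k+\Lambda^*$, where $\Lambda^*$ is the reciprocal lattice, as

$$H_{\mathbf p\mathbf p'}=|\mathbf p|^2\delta_{\mathbf p\mathbf p'}+U_{\mathbf p-\mathbf p'}. \tag{1}$$

We label the bands $E_1\le E_2\le\dots$ and call a point with $E_1=E_2$ a node. At a twofold node, restricting the velocity operator $2\mathbf p$ to the eigenspace gives the linearised Hamiltonian

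$$\mathcal H(\mathbf q)=\mathbf q\cdot\Big(\mathbf v_0+\sum_{a=1}^3\mathbf v_a\sigma_a\Big). \tag{2}$$

The node is a WP if $\det(\mathbf v_1,\mathbf v_2,\mathbf v_3)\ne0$, and the sign of this determinant is its chirality. The mean velocities of the states in the eigenspace then form the ellipsoid $\mathbf v_0+\sum_a n_a\mathbf v_a$, $|\mathbf n|=1$. Let $\mathbf n^0$ solve $\mathbf v_0+\sum_a n^0_a\mathbf v_a=0$, and define the tilt $\eta=|\mathbf n^0|$. The WP is type II when $\mathcal H(\mathbf q)$ is definite for some $\mathbf q$ [3]. Equivalently, zero velocity lies outside the ellipsoid, or $\eta>1$.

To 'eliminate' states will mean taking the Schur complement with respect to a positive definite block, as in the analysis of Dirac points [18]. This preserves the nullity and the number of negative eigenvalues.

*Mirror symmetric lattices-* Suppose that $U(x,y,-z)=U(x,y,z)$, and that the lattice is generated by $L\mathbf e_z$ and two vectors in the $xy$ plane. **Then every WP between the two lowest bands is type II, whatever the shape and depth of $U$.** The proof uses reflection in the spirit of Refs. [19,20].

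Fix $\mathbf k$ with $\sin k_zL\neq0$ and put $E=E_1(\mathbf k)$. For functions with in-plane quasi-momentum $(k_x,k_y)$, define on half a unit cell

$$W[f]=\int_{0<z<L/2}\big(|\nabla f|^2+(U-E)|f|^2\big)\,d^3r. \tag{3}$$

We first show that $W[f]>0$ for every nonzero $f$ that vanishes at $z=0$. Extend $f$ evenly about $z=L/2$, which is also a mirror plane. The extension vanishes at $z=0$ and $z=L$, so it is a valid trial function at $\mathbf k$. Hence $W[f]\ge0$, with equality only if the extension is a Bloch eigenfunction. In that case $\partial_zf(L)=e^{ik_zL}\partial_zf(0)$, while evenness gives $\partial_zf(L)=-\partial_zf(0)$. Both $f$ and $\partial_zf$ then vanish at $z=0$, and $f=0$ by unique continuation [21].

Now let $\psi$ be any normalised eigenfunction at $(\mathbf k,E)$. Its odd part $\psi_o=[\psi(z)-\psi(-z)]/2$ solves the same differential equation. It is nonzero on the half cell, since otherwise $\psi$ would be even and would carry both quasi-momenta $\pm k_z$. At $z=L/2$ the Bloch condition gives

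$$\psi_o=\tfrac12(1-e^{-ik_zL})\psi,\qquad \partial_z\psi_o=\tfrac12(1+e^{-ik_zL})\partial_z\psi.$$

Integrate Eq. (3) by parts and take the real part. With $\langle\cdot,\cdot\rangle$ the inner product over the in-plane cell at $z=L/2$,

$$W[\psi_o]=\langle\psi_o,\partial_z\psi_o\rangle=\tfrac12\sin(k_zL)\,\mathrm{Im}\langle\psi,\partial_z\psi\rangle=\frac{\sin k_zL}{4L}\,v_z. \tag{4}$$

Here $v_z$ is the mean velocity of $\psi$, which is $L$ times the conserved current $2\,\mathrm{Im}\langle\psi,\partial_z\psi\rangle$.

Thus $v_z$ has the sign of $\sin k_zL$ for every state in the eigenspace, and $\mathcal H(\mathbf e_z)$ is definite. No WP can lie on the planes $\sin k_zL=0$, because the mirror would map it to itself while reversing its chirality. This completes the proof. Equation (4) is the exact counterpart of the inequality $\delta J_z<J_z$ that is imposed in Ref. [10].

*A lattice of arbitrary depth-* To apply this criterion, we add a weak checkerboard term to a cubic lattice,

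$$U=-A_x\cos2x-A_y\cos2y-A_z\cos2z+\lambda\cos y\,[\sin x+(\cos2z-\mu)\cos x]. \tag{5}$$

**For all depths $A_x>A_y>0$ and $A_z>0$, there is an interval of $\mu$ in which, for small $\lambda>0$, the only nodes are four type II WPs at a common energy.**

Let $\epsilon(k)$ and $\psi_k$, with $k$ defined modulo 2, be the lowest band and normalised Bloch function of $-\partial_x^2-A\cos2x$. By Floquet theory, $\epsilon'>0$ on $(0,1)$ [21]. The off-diagonal elements in the plane wave basis are $-A/2$ or zero. By the Perron–Frobenius theorem, the band is therefore simple and $\psi_k$ can be given positive Fourier coefficients. Define

$$C(k)=\langle\psi_{k-1}|\cos x|\psi_k\rangle,\quad iS(k)=\langle\psi_{k-1}|\sin x|\psi_k\rangle,\quad Z(k)=\langle\psi_k|\cos2x|\psi_k\rangle.$$

Positivity of the coefficients gives $C>0$. We need two further facts.

First, the odd function $S$ vanishes only at integers, and $S'(0)>0$. Write $\psi_k=a_k+ib_k$, with $a_k$ real and even and $b_k$ real and odd. The function $\psi_1$ is the Dirichlet ground state on $[-\pi/2,\pi/2]$. By Sturm comparison, a real solution of lower energy has at most one zero there. So $a_k>0$ for $0\le k<1$. The Bloch condition reads $b_k(\pi/2)=a_k(\pi/2)\tan(\pi k/2)$, so $b_k>0$ on $(0,\pi/2]$ for $0<k<1$. Hence

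$$S(k)=\int_{-\pi/2}^{\pi/2}\sin x\,(a_{1-k}b_k+b_{1-k}a_k)\,dx>0\qquad(0<k<1). \tag{6}$$

The Bloch condition also shows that $b_k$ vanishes only linearly as $k\to0$, which gives $S'(0)>0$.

Second, $Z(k)<Z(1)$ for $|k|<1$. Put $r=|\psi_k|>0$ and $J=\mathrm{Im}\,\psi_k^*\psi_k'$. The equation for the modulus gives

$$(r\psi_1'-\psi_1r')'=-r\psi_1\big[\epsilon(1)-\epsilon(k)+J^2/r^4\big]<0.$$

Both functions are even, so $\psi_1/r$ decreases on $(0,\pi/2)$. Then $\psi_1^2-r^2$ integrates to zero and changes sign once, from positive to negative. Since $\cos2x$ decreases, the claim follows. In particular, the bandwidth $B=\epsilon(1)-\epsilon(0)$ obeys $dB/dA=Z(0)-Z(1)<0$, so $B_x<B_y$.

The last term of Eq. (5) couples $\mathbf k$ to $\mathbf k-(1,1,0)$. At $\lambda=0$ each of these two sectors has a simple ground state. Their splitting $F$ and their coupling $\lambda g$ are

$$F=f_x(k_x)+f_y(k_y),\qquad g=C_y(k_y)\big[iS_x(k_x)+(Z_z(k_z)-\mu)C_x(k_x)\big], \tag{7}$$

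where $f(k)=\epsilon(k-1)-\epsilon(k)$ falls from $B$ to $-B$ with nonzero slope on $(0,1)$.

We now solve $F=g=0$. The imaginary part of $g$ requires an integer $k_x$, which we may take to be zero. Then $f_y(k_y)=-B_x$ has two simple solutions $\pm k_y^0$. The even analytic function $Z_z$ has its only maximum at $k_z=1$. So for $\mu$ slightly below $Z_z(1)$, the equation $Z_z=\mu$ has two simple solutions $\pm k_z^0$. At the four points $(0,\pm k_y^0,\pm k_z^0)$, the Jacobian of $(\mathrm{Im}\,g,F,\mathrm{Re}\,g)$ is diagonal and invertible.

For small $\lambda$, nodes can occur only near $F=0$, where the two bands are separated from the third. There the exact two band Hamiltonian is smooth in $(\mathbf k,\lambda)$, with splitting $F+O(\lambda)$ and coupling $\lambda[g+O(\lambda)]$. The implicit function theorem and compactness give exactly four nodes, all WPs. The mirror and time reversal permute them, so they share one energy. By Eq. (4) they are type II, and they remain so at larger $\lambda$ for as long as they exist.

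*Weyl points of shallow lattices-* We next drop all symmetry and take $U=\lambda V$ with $\lambda>0$ small. For a generic Bravais lattice, including the face-centred cubic one, the Brillouin zone is combinatorially a truncated octahedron [22]. It has seven pairs of faces and six inequivalent vertices, which form three time reversed pairs. At a vertex $\mathbf k_*$, the four shortest momenta $\mathbf p_1,\dots,\mathbf p_4$ have equal length and span a tetrahedron whose circumcentre is the origin. These six tetrahedra and their translates form the Delaunay tiling of $\Lambda^*$. The six edges of each belong to six different pairs of zone faces.

Put $G_{ij}=V_{\mathbf p_i-\mathbf p_j}$, and assign to each triangle the flux $\Phi_{ijk}=\arg(-G_{ij}G_{jk}G_{ki})$. We assume that the seven Fourier coefficients involved are nonzero and that no flux equals $\pi$, and take $\Phi\in(-\pi,\pi)$. Define

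$$P(t)=(1+th_{23})(1+th_{34})(1+th_{42}),\qquad h_{jk}=-\frac{G_{1j}G_{jk}G_{k1}}{|G_{1j}G_{1k}|^2}. \tag{8}$$

Then $\mathrm{Im}\,P(t)/t$ is a real polynomial of degree at most two. Call one of its roots *admissible* if $t>0$ and $P(t)<0$. We assume that admissible roots are simple, as is generic.

**For all sufficiently small $\lambda$, the nodes correspond one to one to the admissible roots at the six vertices, and each node is a WP.** We show this by solving the four wave problem, continuing its solutions to finite $\lambda$, and excluding other nodes.

Write $\mathbf k=\mathbf k_*+\lambda\boldsymbol\kappa$ and $E=|\mathbf p_1|^2+\lambda\omega$, and eliminate all other plane waves from $(H-E)/\lambda$. The result is analytic in $(\boldsymbol\kappa,\omega,\lambda)$, and at $\lambda=0$ it equals

$$M=\mathrm{diag}(d_1,\dots,d_4)+G,\qquad d_j=2\mathbf p_j\cdot\boldsymbol\kappa-\omega. \tag{9}$$

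Since the $\mathbf p_j$ are not coplanar, the four $d_j$ determine $\boldsymbol\kappa$ and $\omega$. A node requires $M\ge0$ with rank at most two.

Such a matrix has $t=d_1>0$, because $G_{12}\neq0$. Eliminating wave 1 leaves a matrix $M'\ge0$ of rank at most one, with off-diagonal elements

$$M'_{jk}=-G_{j1}G_{1k}(1+th_{jk})/t.$$

None of these vanishes, as no flux equals $\pi$. A suitable diagonal exists if and only if the triple product

$$T=M'_{23}M'_{34}M'_{42}=-|G_{12}G_{13}G_{14}|^2P(t)/t^3$$

is positive, and it is then unique. So each admissible root gives exactly one solution,

$$d_1=t,\qquad d_2=\frac{|G_{12}|^2}{t}+\frac{T}{|M'_{34}|^2}, \tag{10}$$

with $d_3$ and $d_4$ given by cyclic permutation of $2,3,4$.

Let $K$ project onto the kernel of this $M$, and put $\Pi_j=K|j\rangle\langle j|K$. These four operators are linearly independent. Indeed, suppose $\sum_j y_j\Pi_j=0$ with real $y_j$, and vary each $d_j$ by $y_j$. The first order change $\delta M'$ has no matrix elements within the kernel of the rank one matrix $M'$. Therefore $\delta M'_{jk}=M'_{jk}(r_j+r_k^*)$ for some numbers $r_j$, and $\delta\ln T=2\sum_j\mathrm{Re}\,r_j$ is real. But $\mathrm{Im}\,\delta\ln T=y_1\,d(\arg P)/dt$, and the root is simple, so $y_1=0$. Now $\delta M'$ is diagonal, so $r_j+r_k^*=0$ for all three pairs. This forces $\mathrm{Re}\,r_j=0$ and hence $y=0$.

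At finite $\lambda$, nullity two means that a $2\times2$ Hermitian Schur complement vanishes. These are four real equations, whose derivative at $\lambda=0$ is the invertible map $y\mapsto\sum_j y_j\Pi_j$. The implicit function theorem gives exactly one nearby node, with $\boldsymbol\kappa$ and $\omega$ given by Eqs. (9) and (10) up to $O(\lambda)$. The eliminated waves have amplitude $O(\lambda)$, so its velocity operator is

$$2\sum_j\mathbf p_j\Pi_j+O(\lambda). \tag{11}$$

The $\Pi_j$ are independent and the $\mathbf p_j$ are not coplanar, so this node is a WP.

To exclude other nodes, take any sequence of nodes with $\lambda\to0$. The numbers $d_{\mathbf p}=(|\mathbf p|^2-E)/\lambda$ are diagonal elements of a non-negative operator. Along a subsequence, $\mathbf k$ converges and each $d_{\mathbf p}$ has a limit in $[0,\infty]$. Since $E=\min|\mathbf p|^2+O(\lambda)$, only the shortest momenta at the limiting $\mathbf k$ can have a finite limit. Those that do form a set $\mathcal S$ of corners of one tetrahedron.

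Let $m\to\infty$ be the smallest of the remaining $d_{\mathbf p}$. Eliminating the remaining waves changes the block on $\mathcal S$ by $O(1/m)$. The limit $\mathrm{diag}(d)+G$ on $\mathcal S$ is therefore non-negative with nullity at least two. For two waves this requires a vanishing coupling, and for three it requires a flux $\pi$. Hence $\mathcal S$ has four elements, and the sequence ends among the nodes already found. This completes the proof. The argument is uniform over compact families of potentials that satisfy the assumptions.

The count is largely fixed by the phases. Define

$$Q=\frac{\Phi_{123}+\Phi_{134}+\Phi_{142}-\Phi_{234}}{2\pi}\in\{0,\pm1\}. \tag{12}$$

This is the lattice monopole number of DeGrand and Toussaint [23], evaluated in reciprocal space, where triangle fluxes have also been used to design Chern bands [24]. As $t$ runs from $0$ to $\infty$, the continuous argument of $P$ runs from $0$ to $2\pi Q+\Phi_{234}$ and stays inside $(-3\pi,3\pi)$. Admissible roots are the points where it equals $\pm\pi$, and there are at most two, counted with multiplicity. So a vertex has exactly one WP if $Q=\pm1$, and none or two if $Q=0$.

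Orient the faces of all tetrahedra outwards. Each triangle is shared by two of them, so the six charges sum to zero. Time reversed vertices have equal charges, since both the phases and the orientation are reversed. The three pairs therefore carry $(0,0,0)$ or $(1,-1,0)$, and **the total number of WPs is 0, 4, 8 or 12.**

Suppose that the seven phases are independent and uniform. The first three fluxes in Eq. (12) are then independent and uniform, and their sum exceeds $\pi$ in magnitude with probability $1/3$. On average one of the three pairs is charged, so the case $(1,-1,0)$ has probability exactly $1/2$. In this sense at least half of all shallow lattices contain WPs.

*Tilt of the cones-* The $\Pi_j$ have rank one and sum to the identity on the kernel. By Eq. (11), a state $\rho$ has a velocity whose barycentric coordinates in the tetrahedron $\{2\mathbf p_j\}$ are $\mathrm{tr}\,\rho\Pi_j\ge0$. Each coordinate vanishes for exactly one pure state. **As $\lambda\to0$, the velocity ellipsoid is thus inscribed in the tetrahedron. The WP is type II if the circumcentre lies outside this ellipsoid, and type I if it lies inside.**

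To make this explicit, let $\beta_j$ be the barycentric coordinates of the circumcentre. Then $\rho_0=(1+\mathbf n^0\cdot\boldsymbol\sigma)/2$ satisfies $\mathrm{tr}\,\rho_0\Pi_j=\beta_j$. Expanding $1-\rho_0=\sum_j y_j\Pi_j$ and using $\mathrm{tr}(1-\rho_0)=1$ gives $\beta=\mathcal Ay$, where $\mathcal A_{ij}=K_{ii}K_{jj}-|K_{ij}|^2$. This is the matrix of the nondegenerate form $\mathrm{tr}X\,\mathrm{tr}Y-\mathrm{tr}XY$ in the basis $\Pi_j$, so it is invertible. Since $y\cdot\beta=\mathrm{tr}\,\rho_0(1-\rho_0)=(1-\eta^2)/2$,

$$\eta^2=1-2\beta^{T}\mathcal A^{-1}\beta+O(\lambda). \tag{13}$$

If the circumcentre lies outside the tetrahedron itself, every WP at that vertex is type II, regardless of the Fourier coefficients.

*Four beam lattice-* Three travelling waves give a potential that is constant along one direction. Every node then extends along a line, so at least four beams are needed. To show that four suffice, we take beams of one frequency, in a geometry familiar from holographic lithography [25]:

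| Wave vector | Field amplitude |
|---|---|
| $(1,0,\tfrac12)$ | $(1,\xi,-2)$ |
| $(-1,0,\tfrac12)$ | $(-1,-\xi,-2)$ |
| $(0,1,-\tfrac12)$ | $(-\xi,1,2)$ |
| $(0,-1,-\tfrac12)$ | $(\xi,-1,2)$ |

All fields are transverse, and the complex number $\xi$, with $\mathrm{Im}\,\xi>0$, sets the polarisation. Up to a constant and a translation, the light shift is $\lambda V$ with

$$V=8c\cos x\cos y\cos z+8s\sin x\sin y\sin z+2u(\cos2x+\cos2y). \tag{14}$$

Here $c=4$, $s=2\,\mathrm{Im}\,\xi$, and $u=\pm(|\xi|^2-3)$ for red or blue detuning respectively. The lattice is face-centred cubic. Put $\zeta=c+is$, $R=c^2-s^2$ and $D=R/u$. **If $D>0$ and $|c-s|<|u|<c+s$, then for small $\lambda$ the only nodes are four WPs at a common energy.**

At the vertex $(1,\tfrac12,0)$, the momenta are $\mathbf p_{1,2}=(\pm1,\tfrac12,0)$ and $\mathbf p_{3,4}=(0,-\tfrac12,\pm1)$. The couplings are

$$G_{12}=u,\quad G_{34}=w,\quad G_{14}=G_{23}=\zeta,\quad G_{13}=G_{24}=\zeta^*,$$

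with $w=V_{002}=0$. The vertex $(\tfrac12,1,0)$ is its image under the symmetry $x\leftrightarrow y$. At the third pair of vertices, the momenta are the beam wave vectors or their negatives, and $G$ or $G^*$ has the same form with $w=u$. Equation (8) gives

$$\frac{\mathrm{Im}\,P}{t}=-\frac{2cs}{u^2|\zeta|^4}\big[wt^2-2Rt+u(2|\zeta|^2-uw)\big]. \tag{15}$$

For $w=u$, the discriminant is a positive multiple of $[u^2-(c-s)^2][u^2-(c+s)^2]<0$, so there is no root. For $w=0$ there is one simple root, $t=|\zeta|^2/D>0$. It is admissible, since $P=-4c^2s^2/R^2$ there.

The vanishing of $V_{002}$ does not affect the solution of the four wave problem, but the exclusion step needs a supplement. A triangle with exactly one missing coupling cannot have rank one, and the other triangles have non-real triple products. This leaves $\mathcal S=\{\mathbf p,\mathbf p'\}$ with $\mathbf p-\mathbf p'=(0,0,2)$, where the reduced $2\times2$ matrix would have to vanish. Its off-diagonal element is

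$$-\sum_{\mathbf p''}\frac{V_{\mathbf p-\mathbf p''}V_{\mathbf p''-\mathbf p'}}{d_{\mathbf p''}}+O(m^{-2}),\qquad \mathbf p''=\mathbf p'+(\pm1,\pm1,1).$$

Each numerator is $\zeta^2$ or its conjugate, with real part $R\neq0$. The four $\mathbf p''$ are the only momenta that share a tetrahedron with both $\mathbf p$ and $\mathbf p'$. Either one of them attains the minimum $m$, or $m$ and all four $d_{\mathbf p''}$ are of order $1/\lambda$. In both cases the real part of the sum is of order $1/m$, so the element cannot vanish.

There are therefore exactly four WPs, related by time reversal and $x\leftrightarrow y$. By uniqueness, each lies on a twofold rotation axis and is tilted along it. Near $(1,\tfrac12,0)$ we have $d_1=d_2=|\zeta|^2/D$ and $d_3=d_4=2D$. The kernel is spanned by $(D,D,-c,-c)$ and $(D,-D,-is,is)$. With $\mathcal N^2=(D^2+c^2)(D^2+s^2)$, Eq. (11) gives, up to $O(\lambda)$,

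$$\mathcal H=\frac{D^4-c^2s^2-D^2R\,\sigma_z}{\mathcal N^2}\,q_y+\frac{2}{\mathcal N}\big(D^2q_x\sigma_x-cs\,q_z\sigma_y\big),\qquad \eta=\frac{|D^4-c^2s^2|}{D^2|R|}. \tag{16}$$

The WPs are type I when $D$ lies between $c$ and $s$, and type II when it lies outside this interval.

For example, take red detuning and $\xi=\sqrt7\,e^{i\gamma}$. Then $u=c=4$, $s=2\sqrt7\sin\gamma$ and $D=4-s^2/4$, and both conditions hold for $0<s<4$. The tilt vanishes at $D^2=4s$, reaches $\eta=1$ at

$$\sin\gamma=\frac{\sqrt5-1}{\sqrt7}\qquad(\gamma\approx27.9^\circ), \tag{17}$$

and grows without bound as $s\to4$. By uniformity, any finite range of tilts is swept by $\gamma$ alone at a fixed, sufficiently small depth. Circular polarisation also works: blue detuning with $\xi=i\sqrt5$ gives $D=2$ and $\eta=19$.

*Fermi arcs-* On the (001) surface of this lattice, the four WPs project to distinct points. We check that these are not buried in the bulk bands. Consider the line parallel to $k_z$ through the WP near $(1,\tfrac12,0)$, whose energy is $E_W$. We claim that $E_1<E_W<E_2$ on this line for $0<|k_z|\le1$.

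For $|k_z|\ge\delta$, with $\delta$ small and fixed, this holds for the free dispersion and hence for small $\lambda$. For $|k_z|<\delta$, eliminate all waves except 3 and 4, which is allowed because $d_1>|u|$. The remaining matrix vanishes at $k_z=0$. Its $k_z$ derivative is $(2/\lambda)[\sigma_z+O(\delta)+O(\lambda)]$, since waves 1 and 2 have $p_z=k_z$ and the others have amplitude $O(\lambda)$. It therefore has one eigenvalue of each sign, which proves the claim.

The tilt $\mathbf v_0$ has no $z$ component. So on a small circle around the projected WP, the energy $E_W+\mathbf v_0\cdot\mathbf q$ lies in a gap for all $k_z$. This circle and $k_z$ span a torus that encloses one WP and has Chern number $\pm1$. We quote the bulk-boundary correspondence [2,26], by which a gapped slice carries a net number of chiral surface branches equal to its Chern number. One surface branch then crosses the gap on every such circle, which is the signature of a Fermi arc ending at the WP.

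*Experimental realisation-* Both schemes use only the scalar light shift, as experienced by ground state strontium or ytterbium atoms. Equation (5) needs three standing waves and weak additional gratings, one pair of beams for each Fourier component. Equation (14) needs one laser and four sets of wave plates, with $\gamma$ the retardance between the two linear polarisation components. With exactly four beams, drifts of the optical phases only translate the lattice [27]. The nodes can be located by Landau–Zener transfer during Bloch oscillations [28], and their charges probed by Berry phase interferometry [29].

The mirror criterion holds at any potential strength. The other results require small $\lambda$, and the proofs do not give a numerical threshold. In a shallow lattice the two bands also overlap in energy away from the nodes, so momentum resolved probes are preferable to measurements on a filled Fermi sea.

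To summarize, we have found what decides the type of a Weyl point in two broad classes of static optical lattices. Mirror symmetric stacking forces type II at every depth. In a generic shallow lattice, a quadratic equation locates every node of the two lowest bands, and an inscribed ellipsoid gives its tilt. These rules bring tunable type II WPs within reach of four laser beams and spinless atoms.
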